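\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{example}{Example}[section]
\newtheorem{definition}{Definition}[section]
\def\qed{\hfill \rule{4pt}{7pt}\medskip}
\def\pf{\noindent {\it Proof.} \hskip 2pt}
\newcommand{\pfof}[1]{\noindent{\it Proof of #1.} \hskip 2pt}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf On simultaneous core partitions\\[3pt] with linearly varying moduli}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent {\bf Abstract.} Explicit formulas for the number of simultaneous core partitions are known for special families of moduli, chiefly pairs and arithmetic progressions. In this paper, we classify the generating functions of simultaneous cores, ordinary and self-conjugate, when any number of moduli depend linearly on $d$ parameters. The series is rational if some modulus is constant. Otherwise it is algebraic and irrational for $d=1$, and it is not D-finite for $d\geq 2$. For one parameter we obtain exact formulas, asymptotics and the limit law of the size. In general we prove that the growth rate is governed by the ratios of the moduli and the linear relations among them, and that every further relation strictly increases it. As an application, we show that the number of $(s,s+p,s+q,s+p+q)$-cores is $(64/27+o(1))^s$ for generic $p,q=o(s)$.

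\section{Introduction}

A {\em partition} $\lambda$ is a finite weakly decreasing sequence of positive integers, and its {\em size} $|\lambda|$ is their sum. We identify $\lambda$ with its Young diagram, and call it {\em self-conjugate} if the diagram equals its transpose. The {\em hook length} of a box is one more than the number of boxes to its right in its row or below it in its column. Let $S$ be a finite set of positive integers, called {\em moduli}. A partition is an {\em $S$-core} if none of its hook lengths is divisible by an element of $S$. When $\gcd S=1$ there are finitely many $S$-cores. We write $c(S)$ for their number and $sc(S)$ for the number of self-conjugate ones.

For coprime $s$ and $t$, Anderson \cite{And} and Ford, Mai and Sze \cite{FMS} proved, respectively, that
$$
c(s,t)=\frac1{s+t}\binom{s+t}{s},\qquad
sc(s,t)=\binom{\lfloor s/2\rfloor+\lfloor t/2\rfloor}{\lfloor s/2\rfloor}.
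$$
Armstrong \cite{AHJ} conjectured that both classes have average size $(s-1)(t-1)(s+t+1)/24$. This was established by Johnson \cite{Joh} and by Chen, Huang and Wang \cite{CHW}. Even-Zohar \cite{EZ} showed that the normalized size of a random $(s,t)$-core converges to Watson's $U^2$ distribution.

With three or more moduli, progress has been made one family at a time. Yang, Zhong and Zhou \cite{YZZ} counted $(s,s+1,s+2)$-cores. Amdeberhan and Leven \cite{AL} and Xiong \cite{Xiong} treated $(s,s+1,\ldots,s+k)$-cores. Yan, Yu and Zhou \cite{YYZ} counted the self-conjugate ones by symmetric lattice paths, as conjectured in \cite{CHS1}. General arithmetic progressions were studied in \cite{Wang,BNY,CHS2,CH}. For other sets of moduli, cores have been described as lattice points of polytopes \cite{CHK,BNY}, and Baek, Nam and Yu \cite{BNY} evaluated this count for some special triples.

In this paper, we determine how far such formulas extend. Throughout, $\N=\{0,1,2,\ldots\}$.

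\begin{definition}
A {\em linear family with $d\geq1$ parameters} is a family $S(n)=\{\ell_1(n),\ldots,\ell_m(n)\}$, $n\in\N^d$. Here the $\ell_i$ are polynomials of degree at most one with nonnegative integer coefficients and positive constant terms, and their rational span contains $1,n_1,\ldots,n_d$. We assume that $\gcd S(n)=1$ for some $n$. The {\em generating functions} of the family are
$$
\sum_{\gcd S(n)=1}c(S(n))\,x_1^{n_1}\cdots x_d^{n_d}
\qquad\mbox{and}\qquad
\sum_{\gcd S(n)=1}sc(S(n))\,x_1^{n_1}\cdots x_d^{n_d}.
$$
\end{definition}

The condition on the span excludes redundant parameters and makes $\gcd S(n)$ periodic. Recall that a power series is {\em D-finite} if, in each variable, it satisfies a nontrivial linear differential equation with polynomial coefficients. This class contains the algebraic series and the generating functions of the usual multiple sums of binomial coefficients.

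\begin{thm}\label{main}
Let $F$ be either generating function of a linear family with $d$ parameters.
\begin{itemize}
\item[\upshape(i)] If some $\ell_i$ is constant, then $F$ is rational.
\item[\upshape(ii)] If no $\ell_i$ is constant and $d=1$, then $F$ is algebraic and not rational.
\item[\upshape(iii)] If no $\ell_i$ is constant and $d\geq2$, then $F$ is not D-finite. If moreover every $\ell_i$ involves $n_1$, then $F,\ \partial F/\partial x_1,\ \partial^2F/\partial x_1^2,\ldots$ are algebraically independent over $\C(x_1,\ldots,x_d)$.
\end{itemize}
\end{thm}

Part (i) is a quick consequence of the known polytope description. Parts (ii) and (iii) rest on the next two theorems, for which we fix the linear shape of the moduli.

\begin{definition}
A {\em pattern of rank $r$} is a finite set $K$ which generates the group $\Z^r$ and for which the open cone $K^+$ of real linear forms positive on $K$ is nonempty. For $\varphi\in K^+$ put $\beta=\beta(\varphi)=\sum_{k\in K}\varphi(k)$. We call $\varphi$ {\em admissible} if $\varphi(\Z^r)=\Z$, so that $\varphi(K)$ is a set of moduli with greatest common divisor $1$. A {\em relation} of $\varphi$ is a nonzero $z\in\Z^r$ with $\varphi(z)=0$. Its {\em length} is $\max_i|z_i|$.
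\end{definition}

For example, pairs come from the pattern $\{(1,0),(0,1)\}$, and arithmetic progressions come from $\{(1,0),(1,1),\ldots,(1,k)\}$. Both have rank two. For any pattern of rank two, change the basis so that $(0,1)$ is interior to the cone spanned by $K$. The admissible forms are then $\varphi(i,j)=bj-ai$, where $b\geq1$, $\gcd(a,b)=1$ and $a/b$ lies in a bounded open interval $I=(\theta_-,\theta_+)$. Write $S_{a,b}=\varphi(K)$.

\begin{thm}\label{two}
Let $K$ be a pattern of rank two.
\begin{itemize}
\item[\upshape(i)] There are a square matrix $T(y)$ over $\N[y,y^{-1}]$ and column vectors $A,B$ over $\N[x,y,y^{-1}]$, depending only on $K$, such that
\begin{align}
c(S_{a,b})&=-[x^by^a]\,\log\det(1-xT(y)),\label{eqc}\\
sc(S_{a,b})&=\tfrac12[x^by^a]\,A^{\top}(1-x^2T(y^2))^{-1}B.\label{eqsc}
\end{align}
\item[\upshape(ii)] There are analytic functions $H$ and $V>0$ on $I$ such that, as $b\to\infty$ and $a/b\to\theta\in I$,
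$$
c(S_{a,b})\sim\frac{e^{bH(a/b)}}{\sqrt{2\pi V(\theta)b^3}},\qquad
sc(S_{a,b})\sim C\,\frac{e^{bH(a/b)/2}}{\sqrt b}.
$$
Here $C>0$ depends only on $K$, $\theta$ and the parities of $a$ and $b$.
\item[\upshape(iii)] In the same limit, the sizes of a uniform $S_{a,b}$-core and of a uniform self-conjugate $S_{a,b}$-core, divided by $V(\theta)b^3/2$, converge in distribution to
$$
\int_0^1W^2-\Big(\int_0^1W\Big)^2\qquad\mbox{and}\qquad\frac12\int_0^1W^2,
$$
respectively, where $W$ is a standard Brownian bridge. Both average sizes are asymptotic to $V(\theta)b^3/24$.
\end{itemize}
\end{thm}

The first law in (iii) is Watson's. Thus Even-Zohar's limit law, and to leading order the equality of the two averages in Armstrong's conjecture, hold for every pattern of rank two.

\begin{thm}\label{growth}
Let $K$ be a pattern of rank $r\geq2$. There is a continuous function $\sigma_K$ on $K^+$, homogeneous of degree one, with the following properties.
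\begin{itemize}
\item[\upshape(i)] Every admissible $\varphi$ satisfies $c(\varphi(K))\geq e^{\sigma_K(\varphi)}/(2\beta+1)^4$.
\end{itemize}
Now let $\varphi$ be admissible, with $\varphi/\beta$ in a fixed compact subset of $K^+$.
\begin{itemize}
\item[\upshape(ii)] For every $\varepsilon>0$ there is an $R$ such that $\log c(\varphi(K))\leq\sigma_K(\varphi)+\varepsilon\beta$ whenever $\varphi$ has no relation of length at most $R$.
\item[\upshape(iii)] For every $R$ there is an $\varepsilon>0$ such that $\log c(\varphi(K))\geq\sigma_K(\varphi)+\varepsilon\beta$ whenever $\varphi$ has a relation of length at most $R$ and $\beta$ is large enough.
\end{itemize}
\end{thm}

Hence, as $\beta\to\infty$, we have $\log c(\varphi(K))=\sigma_K(\varphi)+o(\beta)$ if and only if the length of the shortest relation tends to infinity. This applies to every sequence of $m$-tuples of growing moduli with bounded ratios and greatest common divisor $1$. Indeed, along a subsequence the ratios converge, and each integer linear relation holds eventually or fails eventually. One takes for $K$ the image of the standard basis in the quotient of $\Z^m$ by the relations which hold eventually.

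We have no closed form for $\sigma_K$ in general, but the following case can be evaluated.

\begin{cor}\label{ice}
Let $s,p,q$ be positive integers with $\gcd(s,p,q)=1$. If $s\to\infty$, $(p+q)/s\to0$ and $(p+q)/\gcd(p,q)\to\infty$, then
$$
c(s,s+p,s+q,s+p+q)^{1/s}\longrightarrow\frac{64}{27}.
$$
\end{cor}

The rotation argument behind (\ref{eqc}) goes back to \cite{Joh,Wang,BNY}. The function $\sigma_K$ is, up to sign and normalization, a surface tension in the sense of the theory of random surfaces \cite{She}. The inequality in Lemma \ref{lift} is a special case of a theorem of Ruozzi \cite{Ruo}, and the idea of iterating it along a tower of double covers is taken from Csikv\'ari \cite{Csi}. Lemma \ref{sing} combines a linearization argument of Hurwitz \cite{Hur} with a singularity test of the kind used in \cite{BR}.

\section{Proof of Theorem \ref{two}}

We first recall the standard encoding of partitions \cite[Section 2.7]{JK}. A {\em bead set} is a set $X=\{x_1>x_2>\cdots\}$ of integers which contains all sufficiently negative integers. Its {\em charge} $h$ is the number of its nonnegative elements minus the number of negative integers not in it. Its partition is given by $\lambda_i=x_i+i-h$. In this way partitions correspond to bead sets up to translation. Boxes of hook length $t$ correspond to the $x\in X$ with $x-t\notin X$, and $\lambda$ is a $t$-core exactly when $X-t\subseteq X$. The bead set $X^*=\{-1-x\mid x\notin X\}$ has charge $-h$ and gives the conjugate partition.

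For a pattern $K$, a {\em $K$-ideal} is a nonempty proper subset $Y\subset\Z^r$ with $Y-k\subseteq Y$ for all $k\in K$. A set of moduli $S$ with $\gcd S=1$ is a pattern of rank one, and the $S$-ideals are the bead sets of the $S$-cores. If $\varphi$ is admissible and $S=\varphi(K)$, then $X\mapsto\varphi^{-1}(X)$ is a bijection from the $S$-ideals to the $K$-ideals invariant under $\ker\varphi$. Kernels and preimages are always taken in $\Z^r$.

Let $\Gamma$ be the monoid generated by $K$ and let $w=\sum_{k\in K}k$, so that $\beta=\varphi(w)$. Writing $z\in\Z^r$ as an integer combination of $K$, we see that
\begin{equation}\label{eqw}
\kappa w+z\in\Gamma\quad\mbox{for all sufficiently large integers }\kappa.
\end{equation}
Every lattice point of the cone spanned by $K$ is within a bounded distance of $\Gamma$. So a single $\kappa$ works in (\ref{eqw}) for all lattice points $z$ of this cone.

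\subsection{On the exact formulas}

For the rest of this section, $K$ has rank two and $(0,1)$ is interior to its cone. The $i$-th {\em column} of a $K$-ideal $Y$ is $Y_i=\{j\mid(i,j)\in Y\}$.

\begin{lem}\label{col}
Each column $Y_i$ is a bead set. Let $\lambda^{(i)}$ and $h_i$ be its partition and charge. Then $|\lambda^{(i)}|$ and $|h_{i+1}-h_i|$ are bounded in terms of $K$.
\end{lem}
\pf By the remark after (\ref{eqw}), for each $z$ we have $z+(0,N)\in\Gamma$ for all large $N$. As $Y$ and its complement are nonempty, $Y_i$ contains $-N$ and omits $N$ for all large $N$. Choose $N_0$ such that $(0,N),(\pm1,N)\in\Gamma$ for all $N\geq N_0$. Then every hook length of $\lambda^{(i)}$ is less than $N_0$. Also $Y_i-N_0\subseteq Y_{i\pm1}$, which gives $|h_{i+1}-h_i|\leq N_0$. \qed

\begin{definition}
Let $M=\max\{|i|\mid(i,j)\in K\}$. The vertices of the digraph $G$ are the sequences $(Y_{-M},\ldots,Y_M)$ and its edges are the sequences $(Y_{-M},\ldots,Y_{M+1})$. Here $Y$ ranges over all $K$-ideals, and sequences are taken up to a common vertical translation. An edge goes from its first $2M+1$ columns to its last $2M+1$ columns, and has weight $h_1-h_0$. Let $T(y)_{uv}$ be the sum of $y^{{\rm wt}(e)}$ over the edges $e$ from $u$ to $v$.
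\end{definition}

By Lemma \ref{col}, $G$ is finite. The condition $Y-k\subseteq Y$ involves only columns at distance at most $M$. Hence the bi-infinite walks in $G$ correspond bijectively to the $K$-ideals up to vertical translation.

If $Y$ is a $K$-ideal, then so is $Y^*=\{z\mid(0,-1)-z\notin Y\}$, and its $i$-th column is $(Y_{-i})^*$. So reversing a sequence of columns and applying $*$ to each of them is an involution on the vertices and on the edges of $G$. We denote it by $*$ again. It preserves weights, and it sends an edge from $u$ to $v$ to an edge from $v^*$ to $u^*$. Put
$$
B_v=[v=v^*]+x\sum_e y^{{\rm wt}(e)},\qquad A_v=B_{v^*},
$$
where the bracket is an indicator and the sum is over the edges $e=e^*$ leaving $v$.
\medskip

\pfof{Theorem \ref{two}(i)} The kernel of $\varphi$ is generated by $(b,a)$, and $\varphi(0,1)=b$. Thus the closed walks of length $b$ and weight $a$, with a marked starting point, correspond to the $S_{a,b}$-ideals up to translation by multiples of $b$. Each core gives exactly $b$ such walks. Therefore
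\begin{equation}\label{eqtr}
b\,c(S_{a,b})=[y^a]\,{\rm tr}\,T(y)^b,
\end{equation}
which is equivalent to (\ref{eqc}).

For $\epsilon\in\{0,1\}$, the map $Y\mapsto Y^*+(\epsilon,0)$ acts on these walks as a reflection. On $S_{a,b}$-ideals it acts by $X\mapsto X^*+1-b-\epsilon a$. A fixed walk must come from a self-conjugate core. If $X=X^*$, then the walk of $X+j$ is fixed exactly when $2j\equiv1-\epsilon a\pmod b$. Since $\gcd(a,b)=1$, this congruence has exactly two solutions $(\epsilon,j\bmod b)$. So the two reflections have $2\,sc(S_{a,b})$ fixed walks in total.

A fixed walk is determined by its part between the positions $\epsilon/2$ and $(\epsilon+b)/2$. At each of these two positions there is a vertex or an edge fixed by $*$, according as the position is an integer or not. Between these two ends lies an arbitrary walk, whose edges count twice in both length and weight. The factors $A$, $B$ and $(1-x^2T(y^2))^{-1}$ enumerate the first end, the second end and the walk between them. This proves (\ref{eqsc}). \qed

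In examples one can use any smaller digraph which encodes the same ideals.

\begin{example}
Let $K=\{(-1,1),(0,1),(2,1)\}$. All columns are half-lines. The differences $h_{i+1}-h_i$ lie in $\{-1,0,1,2\}$, and the only constraint is that two consecutive differences have sum at most $1$. A $4\times4$ determinant gives, for coprime $s$ and $t$,
$$
c(s,s+t,s+3t)=-[x^{s+t}y^{-t}]\log\big(1-x-x^2-xy^{-1}-2x^2y+x^3y+x^4y^2\big).
$$
For $t=1$ and $s=1,2,3,4$ the values are $1,2,5,10$.
\end{example}

\subsection{On the asymptotic number and size}

Let $N_l(u,v;k)$ be the number of walks from $u$ to $v$ of length $l$ and weight $k$.

\begin{lem}\label{conn}
Let $I'\subset I$ be compact. If $l$ is large, then $N_l(u,v;k)>0$ for all vertices $u,v$ and all integers $k$ with $k/l\in I'$.
\end{lem}
\pf Realize $u$ as a set $U$ in the strip $|i|\leq M$, with middle charge $0$. Realize $v$ as a set $U'$ in the strip $|i-l|\leq M$, with middle charge $k$. As $U$ is the restriction of a $K$-ideal, $U-\Gamma$ meets the first strip exactly in $U$. The same holds for $U'$ and the second strip.

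Every $(i,j)\in\Gamma$ satisfies $j\geq\theta_-i$ and $j\geq\theta_+i$. So the points of $U-\Gamma$ in the second strip have height at most $\theta_-l+O(1)$, and they belong to $U'$ when $l$ is large. The points of $U'-\Gamma$ in the first strip have height at most $k-\theta_+l+O(1)$, and they belong to $U$ when $l$ is large. The $K$-ideal $(U\cup U')-\Gamma$ gives the required walk. \qed

In particular, $T(e^t)$ is a primitive matrix for real $t$. Let $e^{\rho(t)}$ be its Perron eigenvalue and $\Pi(t)$ the corresponding spectral projection. Both are analytic in $t$, and $\Pi(t)$ has positive entries and trace one.

\begin{lem}\label{llt}
We have $\rho''>0$, and for each $\theta\in I$ there is a unique $t(\theta)$ with $\rho'(t(\theta))=\theta$. As $l\to\infty$, uniformly in $k$ and for bounded $t$,
\begin{equation}\label{eqllt}
N_l(u,v;k)=\frac{e^{l\rho(t)-kt}}{\sqrt{2\pi l\rho''(t)}}
\left(\Pi(t)_{uv}\exp\Big(-\frac{(k-l\rho'(t))^2}{2l\rho''(t)}\Big)+o(1)\right).
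\end{equation}
\end{lem}
\pf By Lemma \ref{conn}, there is an $l_0$ such that every entry of $T(y)^{l_0}$ contains two consecutive powers of $y$. Hence for bounded $t$ and $|\xi|\leq\pi$, there is a $\gamma>0$ with
$$
|(T(e^{t+{\rm i}\xi})^{l_0})_{uv}|\leq e^{-\gamma l_0\xi^2}(T(e^t)^{l_0})_{uv}.
$$
So the entries of $T(e^{t+{\rm i}\xi})^l$ are $O(e^{l\rho(t)-\gamma l\xi^2})$. For small $\xi$, the matrix $T(e^{t+{\rm i}\xi})$ has the simple dominant eigenvalue
$$
\exp\big(\rho(t)+{\rm i}\xi\rho'(t)-\xi^2\rho''(t)/2+O(\xi^3)\big).
$$
It follows that $\rho''(t)\geq2\gamma$. Formula (\ref{eqllt}) now follows from Fourier inversion, by substituting $\xi=\zeta/\sqrt l$ and using dominated convergence.

Lemma \ref{conn} also gives $\rho(t)\geq\theta't$ for all $\theta'\in I$ and all $t$. Since $I$ is open, $\rho(t)-\theta t\to\infty$ as $|t|\to\infty$. This strictly convex function therefore has a unique critical point. \qed

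Put $H(\theta)=\rho(t(\theta))-\theta t(\theta)$ and $V(\theta)=\rho''(t(\theta))$. Below we always take $t=t(a/b)$.
\medskip

\pfof{Theorem \ref{two}(ii)} The first formula follows from (\ref{eqtr}) and (\ref{eqllt}). By the proof of (i), $2\,sc(S_{a,b})$ is a sum, over the choices of the two ends, of terms
$$
N_{(b-b')/2}\big(u,v;(a-a')/2\big).
$$
Here $b'$ and $a'$ are the total length and weight of the ends, and only choices with $a'\equiv a$ and $b'\equiv b\pmod2$ occur. At least one choice occurs, because the empty partition is a self-conjugate core. By (\ref{eqllt}), each term is asymptotic to a positive constant times $b^{-1/2}e^{bH(a/b)/2}$. \qed

\begin{lem}\label{bridge}
Fix $u$ and $v$. Suppose that $l\to\infty$, $a/b\to\theta\in I$ and $k=la/b+O(1)$. Choose uniformly a walk counted by $N_l(u,v;k)$. Let $h_i$ be the weight of its first $i$ edges, and put $g_i=h_i-ia/b$. Then $g_{\lfloor l\tau\rfloor}/\sqrt{lV(\theta)}$, $0\leq\tau\leq1$, converges in distribution to $W$, and $\mathbb E g_i^4=O(l^2)$ uniformly in $i$.
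\end{lem}
\pf Cut the walk at finitely many times $\lfloor l\tau\rfloor$, apply (\ref{eqllt}) to each piece, sum over the intermediate vertices and divide by $N_l(u,v;k)$. Since $\Pi^2=\Pi$, this gives the finite-dimensional densities of the Brownian bridge.

Next let $1\leq j\leq l/2$, and cut the walk at times $i$ and $i+j$. One of the two outer pieces has length at least $l/4$, and its weight is determined by the other two pieces. Bound its number by (\ref{eqllt}), and sum freely over the other two. For $|\eta|\leq1$ this yields
$$
\mathbb E\,e^{\eta(g_{i+j}-g_i)}\leq Ce^{j(\rho(t+\eta)-\rho(t)-\eta\rho'(t))}\leq Ce^{Cj\eta^2}
$$
for a constant $C$. Taking $\eta=\pm j^{-1/2}$, we get $\mathbb E(g_{i+j}-g_i)^4=O(j^2)$. The case $j>l/2$ follows by splitting the interval. Kolmogorov's criterion now gives tightness. \qed

\pfof{Theorem \ref{two}(iii)} Let $\lambda$ be a core with bead set $X$, and let $Y=\varphi^{-1}(X)$. The columns $Y_0,\ldots,Y_{b-1}$ are the runners of the $b$-abacus of $X$. After sliding the beads down, the first empty position on the $i$-th runner is $bh_i-ai=bg_i$. The core-quotient decomposition \cite{JK} and the quadratic formula for the size of a $b$-core \cite{Joh} give
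$$
|\lambda|=\frac b2\sum_{i=0}^{b-1}(g_i-\bar g)^2-\frac{b^2-1}{24}+b\sum_{i=0}^{b-1}|\lambda^{(i)}|,
$$
where $\bar g$ is the mean of $g_0,\ldots,g_{b-1}$. The last two terms are $O(b^2)$ by Lemma \ref{col}.

A uniform closed walk gives a uniform core. Conditioning on its starting vertex and applying Lemma \ref{bridge} with $l=b$, we obtain the first limit law.

A uniform choice among the $2\,sc(S_{a,b})$ fixed walks gives a uniform self-conjugate core. For such a walk $g_i+g_{\epsilon-i}$ is constant, and so it equals $2\bar g$. Thus the two halves contribute equally to the sum of squares, up to $O(1)$, and each half starts at $\bar g+O(1)$. Condition on the two ends and apply Lemma \ref{bridge} with $l=b/2+O(1)$. The sum of squares divided by $2l^2V(\theta)$ converges to $\int_0^1W^2$. This is the second limit law.

The bound on fourth moments gives convergence of the expectations, and both limits have mean $1/12$. \qed

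\section{Proof of Theorem \ref{growth}}

Let $K$ have rank $r\geq2$, let $\varphi$ be admissible, and put $S=\varphi(K)$. We order $\Z^r$ by $z\preceq z'$ if $z'-z\in\Gamma$, and we order $\Z$ in the same way using $\varphi(\Gamma)$. For a finite subposet $P$, let $J(P)$ be the number of its order ideals. For $P'\subseteq P$, the order ideals of $P'$ are exactly the restrictions of those of $P$. Hence
\begin{equation}\label{eqJ}
J(P')\leq J(P)\leq2^{|P\setminus P'|}J(P').
\end{equation}

\begin{definition}
For a positive integer $\delta$, let $Z_\delta=Z_\delta(\varphi)$ be the number of $S$-ideals $X$ with $\Z_{<0}\subseteq X\subseteq\Z_{<\delta\beta}$. Equivalently, $Z_\delta=J(\{0,1,\ldots,\delta\beta-1\})$.
\end{definition}

\subsection{On ideals in a slab}

\begin{lem}\label{flat}
For every $S$-ideal $X$, the number $N(X)$ of $S$-ideals $X'$ with $X\subseteq X'\subseteq X+\delta\beta$ is at most $Z_\delta$.
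\end{lem}
\pf The function $N$ is invariant under translation, so it takes finitely many values. The $S$-ideals form a distributive lattice. Daykin's inequality \cite{Day} states that $|\mathcal A||\mathcal B|\leq|\mathcal A\vee\mathcal B||\mathcal A\wedge\mathcal B|$ for finite subsets of such a lattice, where joins and meets are taken elementwise. It gives
$$
N(X_1)N(X_2)\leq N(X_1\cup X_2)N(X_1\cap X_2).
$$
So the union of two maximizers of $N$ is a maximizer. If $X$ is a maximizer, then so is $\bigcup_{j=0}^{\beta-1}(X+j)$. Since $X-\beta\subseteq X$, this union is a half-line, and there $N$ equals $Z_\delta$. \qed

\begin{lem}\label{cover}
We have $Z_\delta\leq(\delta\beta+1)\,c(S)$ and $c(S)\leq(2\delta+1)^{2\beta/\delta}Z_{4\delta}$.
\end{lem}
\pf The ideals counted by $Z_\delta$ have charge between $0$ and $\delta\beta$. This gives the first inequality.

For an $S$-ideal $X$, put $h_X(x)=\max\{j\mid x+j\beta\in X\}$. Then $h_X(x+\beta)=h_X(x)-1$. For $s\in S$ we have $x\preceq x+s\preceq x+\beta$, and hence $|h_X(x+s)-h_X(x)|\leq1$. Every core has a bead set with $h_X(0)=0$, and we consider only these.

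The Cayley graph of $\Z/\beta\Z$ with generators $S$ is connected. Walking around a spanning tree, we obtain a sequence $0=x_0,x_1,\ldots$ of integers with at most $2\beta$ steps, each in $\pm S$, which meets every residue class. The list $h_X(x_\delta),h_X(x_{2\delta}),\ldots$ takes at most $(2\delta+1)^{2\beta/\delta}$ values. If $X$ and $X'$ have the same list, then the $\beta$-periodic function $h_X-h_{X'}$ is bounded by $2\delta$ in absolute value. So $X-2\delta\beta\subseteq X'\subseteq X+2\delta\beta$. By Lemma \ref{flat}, each list belongs to at most $Z_{4\delta}$ ideals. \qed

\begin{lem}\label{strict}
Fix $\delta$, and let $\varphi/\beta$ lie in a fixed compact subset of $K^+$. Then there is an $\varepsilon>0$, independent of $\varphi$, such that $Z_{\delta+1}\geq e^{\varepsilon\beta}Z_\delta$.
\end{lem}
\pf Let $s=\min S$, and let $E$ be the number of $\gamma\in\Gamma$ with $\varphi(\gamma)<(\delta+1)\beta$. Both $E$ and $\beta/s$ are bounded. Let $X$ be counted by $Z_\delta$ and let $U\subseteq\{\delta\beta,\ldots,\delta\beta+s-1\}$. The ideal $X\cup(U-\varphi(\Gamma))$ is counted by $Z_{\delta+1}$, and its elements of size at least $\delta\beta$ are those of $U$. It determines $X$ up to at most $2^{E|U|}$ choices, because $U-\varphi(\Gamma)$ has at most $E|U|$ nonnegative elements. Therefore
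$$
Z_{\delta+1}\geq Z_\delta\sum_U2^{-E|U|}=(1+2^{-E})^sZ_\delta,
$$
as required. \qed

\subsection{On double covers}

Let $L=\ker\varphi$. For a subgroup $L'\subseteq L$ of finite index, let $\mathcal Y_\delta(L')$ be the set of $L'$-invariant $K$-ideals $Y$ with $\{\varphi<0\}\subseteq Y\subseteq\{\varphi<\delta\beta\}$. These correspond to the order ideals of the finite poset $\Sigma/L'$, where $\Sigma=\{z\mid0\leq\varphi(z)<\delta\beta\}$. Note that $|\mathcal Y_\delta(L)|=Z_\delta$.

\begin{lem}\label{lift}
Let $L''\subset L'$ have index two, and let $z\in L'\setminus L''$. There is an injection $Y\mapsto(Y_1,Y_2)$ from $\mathcal Y_\delta(L'')$ to $\mathcal Y_\delta(L')^2$ such that
$$
Y_1\cap Y_2=Y\cap(Y+z),\qquad Y_1\cup Y_2=Y\cup(Y+z).
$$
In particular, $|\mathcal Y_\delta(L'')|\leq|\mathcal Y_\delta(L')|^2$.
\end{lem}
\pf Fix $U\subseteq U'$ in $\mathcal Y_\delta(L')$. Suppose that the comparability graph of $(U'\setminus U)/L'$ has $j$ components. A pair $(Y_1,Y_2)$ with intersection $U$ and union $U'$ is obtained by giving each component to exactly one of $Y_1$ and $Y_2$. So there are exactly $2^j$ such pairs.

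Now let $Y\cap(Y+z)=U$ and $Y\cup(Y+z)=U'$. For $v\in U'\setminus U$, exactly one of $v$ and $v+z$ lies in $Y$. Let $v\preceq v'$ in $U'\setminus U$. If $v'\in Y$, then $v\in Y$. If $v'\notin Y$, then $v'+z\in Y$, so $v+z\in Y$ and $v\notin Y$. Thus $Y$ is determined by one binary choice for each component, and there are at most $2^j$ such $Y$. \qed

Let $Q_n=\{0,\ldots,n-1\}^r$. For $\psi\in K^+$, define
$$
f_{\delta,n}(\psi)=\frac1{n^r}\int_{\mathbb R}\log J\big(\{z\in Q_n\mid t\leq\psi(z)<t+\delta\beta(\psi)\}\big)\,dt.
$$
This function is homogeneous of degree one, and it is continuous by dominated convergence. For an admissible form, the integral equals the sum over all integers $t$. Put
$$
\sigma_\delta=\inf_nf_{\delta,n},\qquad\sigma_K=\sup_\delta\sigma_\delta.
$$

\begin{lem}\label{local}
{\upshape(i)} If $\varphi$ is injective on $Q_n$, then $\log Z_\delta\leq f_{\delta,n}(\varphi)$.

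{\upshape(ii)} If $[L:L']\leq2$, then for every $n$,
$$
\log|\mathcal Y_\delta(L')|\geq[L:L']\,\big(f_{\delta,n}(\varphi)-C\beta/n\big).
$$
Here $C$ depends only on $K$, $\delta$ and a compact subset of $K^+$ containing $\varphi/\beta$. In particular, $\log|\mathcal Y_\delta(L')|\geq[L:L']\,\sigma_\delta(\varphi)$.
\end{lem}
\pf (i) We use Shearer's lemma \cite{CFGS}. It states that if subsets $P_t$ of a finite set $P$ cover each point at least $k$ times, then for every family $\mathcal F$ of subsets of $P$, the number $|\mathcal F|^k$ is at most the product of the numbers of its restrictions to the $P_t$. Take $P=\{0,\ldots,\delta\beta-1\}$ and $P_t=P\cap(\varphi(Q_n)-t)$ for $t\in\Z$. Each point is covered $n^r$ times. Since $\varphi$ preserves order, the restriction to $P_t$ of an order ideal of $P$ pulls back to an order ideal of $\{z\in Q_n\mid t\leq\varphi(z)<t+\delta\beta\}$. This proves (i).

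(ii) Comparable points of $\Sigma$ are at sup-distance at most an integer $D$, which depends only on the stated data. Choose a basis $z_1,\ldots,z_{r-1}$ of $L$ and a vector $z_0$ with $\varphi(z_0)=1$. Let
$$
\Omega=\Big\{\sum_{i=0}^{r-1}c_iz_i\ \Big|\ 0\leq c_0<\delta\beta,\ \ 0\leq c_1,\ldots,c_{r-1}<2^j\Big\},\qquad\omega=2^{j(r-1)},
$$
with integer $c_i$. This is a fundamental domain for $2^jL$ in $\Sigma$. We let $j\to\infty$ with everything else fixed.

The groups $L'$ and $2^jL$ are joined by a chain of subgroups of index two. So Lemma \ref{lift} gives
$$
\frac{\log|\mathcal Y_\delta(L')|}{[L:L']}\geq\frac{\log|\mathcal Y_\delta(2^jL)|}{\omega}.
$$
Delete from $\Omega$ the $o(\omega)$ points within distance $D$ of $\Sigma\setminus\Omega$. What remains is an induced subposet of $\Sigma/2^jL$. By (\ref{eqJ}), $\log|\mathcal Y_\delta(2^jL)|\geq\log J(\Omega)-o(\omega)$.

Now tile $\Z^r$ by a grid of translates of $Q_n$, and delete from $\Omega$ the points within distance $D$ of another tile. The remaining points of different tiles are incomparable. On average over the $n^r$ positions of the grid, at most $2rD|\Omega|/n$ points are deleted. Using (\ref{eqJ}) and averaging, we obtain
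$$
\log J(\Omega)\geq\frac1{n^r}\sum_{z\in\Z^r}\log J(\Omega\cap(z+Q_n))-\frac{2rD\delta\beta\omega}{n}.
$$
For each integer $t$ there are $\omega-o(\omega)$ vectors $z$ with $\varphi(z)=-t$ and $\Omega\cap(z+Q_n)=\Sigma\cap(z+Q_n)$. This set is a translate of the one which occurs in $f_{\delta,n}(\varphi)$ for the value $t$. So the first term on the right is at least $\omega f_{\delta,n}(\varphi)-o(\omega)$. This proves the first assertion, and the second follows by letting $n\to\infty$. \qed

\pfof{Theorem \ref{growth}} For each $n'$, the positive multiples of admissible forms which are injective on $Q_{n'}$ are dense in $K^+$, since only finitely many hyperplanes must be avoided. By Lemma \ref{local} and continuity, $f_{\delta,n}-C\beta/n\leq f_{\delta,n'}$ for all $n$ and $n'$, with $C$ locally bounded on $K^+$. Hence
\begin{equation}\label{equnif}
\sigma_\delta\leq f_{\delta,n}\leq\sigma_\delta+C\beta/n,
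\end{equation}
and $\sigma_\delta$ is continuous.

Given $\psi\in K^+$ with $\beta(\psi)=1$, choose admissible forms $\varphi$ with $\varphi/\beta\to\psi$ whose shortest relations have length tending to infinity. Then $\beta\to\infty$, because $r\geq2$, and Lemma \ref{local} gives $\beta^{-1}\log Z_\delta\to\sigma_\delta(\psi)$. By Lemma \ref{cover}, $Z_{\delta'}\leq(\delta'\beta+1)(2\delta+1)^{2\beta/\delta}Z_{4\delta}$ for all $\delta$ and $\delta'$. Passing to the limit and taking the supremum over $\delta'$, we find that on all of $K^+$,
\begin{equation}\label{eqrate}
\sigma_{4\delta}\leq\sigma_K\leq\sigma_{4\delta}+\frac{2\beta\log(2\delta+1)}{\delta}.
\end{equation}
Thus $\sigma_K$ is finite and continuous. It is clearly homogeneous.

For an admissible $\varphi$ we may take $\delta=\beta$ in (\ref{eqrate}), which gives
\begin{equation}\label{eqbeta}
\sigma_{4\beta}(\varphi)\geq\sigma_K(\varphi)-2\log(2\beta+1).
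\end{equation}
By Lemmas \ref{cover} and \ref{local}, $(4\beta^2+1)c(S)\geq Z_{4\beta}\geq e^{\sigma_{4\beta}(\varphi)}$. This proves (i).

If $\varphi$ has no relation of length at most $n$, then it is injective on $Q_n$. Lemmas \ref{cover} and \ref{local} and inequality (\ref{equnif}) give
$$
\log c(S)\leq\sigma_K(\varphi)+\frac{2\beta\log(2\delta+1)}\delta+\frac{C\beta}n.
$$
Choosing first $\delta$ and then $n$ large, we obtain (ii).

Finally, let $z$ be a relation of length at most $R$. We may assume that $z$ is primitive. Then some subgroup $L'\subset L$ of index two omits $z$. By (\ref{eqw}), there is a positive integer $\kappa$, depending only on $K$ and $R$, with $\kappa w\pm z\in\Gamma$. So every $K$-ideal $Y$ satisfies
$$
(Y\cup(Y+z))-\kappa w\subseteq Y\cap(Y+z).
$$
Therefore Lemma \ref{lift} sends each $Y\in\mathcal Y_\delta(L')$ to a pair whose $S$-ideals satisfy $X_1-\kappa\beta\subseteq X_2\subseteq X_1+\kappa\beta$. By Lemmas \ref{flat} and \ref{strict},
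$$
|\mathcal Y_\delta(L')|\leq Z_\delta Z_{2\kappa}\leq e^{-\varepsilon\beta}Z_\delta Z_{2\kappa+1},
$$
where $\varepsilon>0$ depends on neither $\delta$ nor $\varphi$. Take $\delta=4\beta$. Bound the left side from below by Lemma \ref{local} and (\ref{eqbeta}), and the right side from above by Lemma \ref{cover}. We obtain
$$
2\sigma_K(\varphi)\leq2\log c(S)-\varepsilon\beta+O(\log\beta).
$$
This proves (iii). \qed

\subsection{On $(s,s+p,s+q,s+p+q)$-core partitions}

A {\em height function} on a graph is an integer-valued function on the vertices which changes by exactly one along each edge. Let $a_n$ be the number of height functions on the grid $\{0,\ldots,n\}^2$ which vanish at the origin. These are the configurations of square ice with free boundary. Lieb's theorem \cite{Lieb} gives
\begin{equation}\label{eqlieb}
\lim_{n\to\infty}\frac{\log a_n}{n^2}=\frac32\log\frac43.
\end{equation}
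See \cite{BKW} for the equivalence of periodic and free boundary conditions.
\medskip

\pfof{Corollary \ref{ice}} Let $K=\{1\}\times\{0,1\}^2$, $\varphi(u,i,j)=su+pi+qj$ and $\psi(u,i,j)=u$. The hypotheses imply that $\varphi/s\to\psi$ and that the length of the shortest relation of $\varphi$ tends to infinity. By Theorem \ref{growth}, it suffices to show that $\sigma_K(\psi)=3\log(4/3)$.

Use the coordinates $u$ and $v=(2i-u,2j-u)$. The elements of $K$ become $(1,\pm1,\pm1)$. The possible values of $v$ form a square lattice with steps $(\pm1,\pm1)$, and $u$ has the same parity as the coordinates of $v$. The map $Y\mapsto h$, where $h(v)$ is the least $u$ of this parity with $(u,v)\notin Y$, is a bijection from the $K$-ideals to the height functions on this lattice with the prescribed parity. The condition $\{\psi<0\}\subseteq Y\subseteq\{\psi<4\delta\}$ becomes $0\leq h\leq4\delta+1$.

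Let $e_\delta$ be the entropy per vertex of these bounded height functions. Since $\beta(\psi)=4$, (\ref{equnif}) shows that $\sigma_\delta(\psi)$ is the limit of $n^{-2}\log J(P_n)$, where $P_n$ is the box $0\leq u<4\delta$, $0\leq i,j<n$. Up to $O(n)$ points, $P_n$ is the part of the slab lying over the $2n^2$ vertices $v\in[0,2n)^2$. Hence $\sigma_\delta(\psi)=2e_\delta$.

Clearly $e_\delta$ is at most the limit (\ref{eqlieb}). Conversely, at least $2^{-4n}a_n$ of the functions counted by $a_n$ share the same boundary values. Tile the lattice by repeatedly reflecting the square in its sides, and fill the squares independently with the reflected copies of these functions. The resulting height functions have values in $[-2n,2n]$. After adding $2n$, we see that $e_n\geq n^{-2}\log(2^{-4n}a_n)$. So $\sup_\delta e_\delta$ equals the limit (\ref{eqlieb}), and the result follows. \qed

\section{Proof of Theorem \ref{main}}

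The polynomials $\ell_i$ generate a free abelian group of rank $d+1$, which we identify with $\Z^{d+1}$. In this group $K=\{\ell_1,\ldots,\ell_m\}$ is a pattern. Evaluation at $n$ is a linear form
$$
\varphi_n=\varphi_0+n_1\eta_1+\cdots+n_d\eta_d\in K^+,
$$
where $\eta_j$ takes the coefficient of $n_j$. The forms $\varphi_0,\eta_1,\ldots,\eta_d$ are integral and linearly independent, and $\varphi_n(K)=S(n)$. The group contains a positive constant $q$. So $\gcd S(n)$ divides $q$ and depends only on $n$ modulo $q$.

\subsection{On the rational and algebraic cases}

\pfof{Theorem \ref{main}(i)} Let $t$ be a constant modulus. A $t$-core is described by the least integers $p_i\equiv i\pmod t$ missing from its bead set of charge zero, for $i\in\Z/t\Z$. These are arbitrary subject to $\sum p_i=\binom t2$. The core is an $s$-core exactly when $p_{i-s}\geq p_i-s$ for all $i$. It is self-conjugate exactly when $p_i+p_{-1-i}=t-1$ for all $i$.

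Splitting according to $n$ modulo $t$, we see that each coefficient of $F$ is the number of solutions $p$ of a fixed Boolean combination of linear inequalities and congruences in $(n,p)$. Every finite-valued counting function of this kind has a rational generating function \cite{Woods}. \qed

\pfof{Theorem \ref{main}(ii)} Here $K$ has rank two, and $\varphi_n$ corresponds to $(a,b)=(a_0,b_0)+n(a_1,b_1)$. Since no modulus is constant, $\eta_1\in K^+$. Thus $b_1>0$ and $a_1/b_1\in I$. The integer $\Delta=ab_1-ba_1$ is nonzero and independent of $n$.

Let $P=\det(1-xT(y))$. The operator $b_1y\,\partial_y-a_1x\,\partial_x$ multiplies $x^by^a$ by $\Delta$. So (\ref{eqc}) gives
$$
c(S(n))=\frac1\Delta\,[x^by^a]\,\frac{a_1x\,\partial_xP-b_1y\,\partial_yP}{P}.
$$
Together with (\ref{eqsc}), this expresses both counts as coefficients of a rational function along a line. Replacing $x$ by $xy^N$ with $N$ large makes this function a power series in $x$ and $y$, and gives the line a positive slope.

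The diagonal of a rational power series in two variables is algebraic \cite[Theorem 6.3.3]{Sta}. Our line becomes the diagonal after raising $x$ and $y$ to suitable powers and multiplying by a monomial. Restricting a series to residue classes of exponents, or changing finitely many terms, preserves algebraicity. Hence $F$ is algebraic.

Put $\mu=\exp(b_1H(a_1/b_1))$. Since $H$ is smooth, $bH(a/b)-n\log\mu$ converges. By Theorem \ref{two}(ii), on each residue class modulo $2q$ with $\gcd S(n)=1$ we have
\begin{equation}\label{eqline}
c(S(n))\sim C_1\mu^nn^{-3/2},\qquad sc(S(n))\sim C_2\mu^{n/2}n^{-1/2},
\end{equation}
with $C_1,C_2>0$. The coefficients of a rational function cannot have such asymptotics on an arithmetic progression, since the powers of $n$ are not integers. \qed

\subsection{On families with several parameters}

\begin{lem}\label{sing}
Let $F=\sum_\alpha F_\alpha(x)y^\alpha$ be a formal power series in $x$ and $y=(y_1,\ldots,y_e)$, where every $F_\alpha$ is algebraic. Suppose that $F,\partial_xF,\partial_x^2F,\ldots$ are algebraically dependent over $\C(x,y)$. Then the radii of convergence of the $F_\alpha$ take only finitely many values.
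\end{lem}
\pf Let $Q(x,y,u_0,\ldots,u_k)$ be a nonzero polynomial which vanishes at $u_j=\partial_x^jF$, of least total degree in the $u_j$. Write $Q[F]$ for this substitution. By minimality, the operator
$$
\mathcal L=\sum_j\frac{\partial Q}{\partial u_j}[F]\,\partial_x^j=\sum_\nu y^\nu\mathcal L_\nu
$$
is nonzero. Order the exponents of $y$ by total degree and then lexicographically. Let $\nu$ be the least exponent with $\mathcal L_\nu\neq0$. The coefficients of $\mathcal L_\nu$ are polynomials in $x$ and in the $F_\alpha$ with $|\alpha|\leq|\nu|$ and their derivatives. So they are algebraic.

Let $|\alpha|>|\nu|$, and let $F_{<\alpha}$ be the sum of the terms of $F$ with exponent less than $\alpha$. By Taylor's formula, $Q[F_{<\alpha}]+\mathcal L(F-F_{<\alpha})$ has only terms of degree at least $2|\alpha|$ in $y$. Taking the coefficient of $y^{\alpha+\nu}$, we get
\begin{equation}\label{eqode}
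\mathcal L_\nu F_\alpha=-[y^{\alpha+\nu}]\,Q[F_{<\alpha}].
\end{equation}
The right side is a polynomial in $x$ and in the earlier coefficients and their derivatives.

Let $E\subset\C$ be a finite set which contains the singular points of all branches of the $F_\alpha$ with $|\alpha|\leq|\nu|$, and the zeros of all branches of the leading coefficient of $\mathcal L_\nu$. By induction, using the linear equation (\ref{eqode}), every $F_\alpha$ continues analytically along every path in $\C\setminus E$ starting in its disc of convergence. A power series with finite radius of convergence has a singular point on its circle of convergence. So every finite radius is the absolute value of a point of $E$. \qed

\pfof{Theorem \ref{main}(iii)} Suppose first that every $\ell_i$ involves $n_1$, so that $\eta_1\in K^+$. For $\alpha=(n_2,\ldots,n_d)$, let $F_\alpha(x_1)$ be the coefficient of $x_2^{n_2}\cdots x_d^{n_d}$ in $F$. It is either zero or a generating function of a linear family with one parameter. So it is algebraic by (ii). It is nonzero for all $\alpha$ in some residue class modulo $q$, and we now consider only this class. By (\ref{eqline}), the radius of convergence of $F_\alpha$ is $\mu_\alpha^{-1}$ in the ordinary case and $\mu_\alpha^{-1/2}$ in the self-conjugate case, where
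$$
\log\mu_\alpha=\lim\frac{\log c(S(n_1,\alpha))}{n_1}.
$$
The limit is taken as $n_1\to\infty$ with $\gcd S(n_1,\alpha)=1$. By Lemma \ref{sing}, it suffices to show that $\mu_\alpha$ takes infinitely many values.

We have $\varphi_{(n_1,\alpha)}/n_1\to\eta_1$. The lattice $L_\alpha=\ker\eta_1\cap\ker\varphi_{(0,\alpha)}$ has rank $d-1\geq1$, and its nonzero elements are relations of $\varphi_{(n_1,\alpha)}$ for every $n_1$. So Theorem \ref{growth}(iii) gives
$$
\log\mu_\alpha>\sigma_K(\eta_1).
$$

On the other hand, let $R$ be given. For a nonzero $z\in\ker\eta_1$, the map $\alpha\mapsto\varphi_{(0,\alpha)}(z)$ is a nonzero affine function. Avoiding finitely many hyperplanes, we can choose $\alpha$ in our residue class so that $L_\alpha$ has no nonzero vector of length at most $R$. A vector outside $L_\alpha$ is a relation of $\varphi_{(n_1,\alpha)}$ for at most one $n_1$. So $\varphi_{(n_1,\alpha)}$ has no relation of length at most $R$ when $n_1$ is large. Applying Theorem \ref{growth}(ii) on a fixed compact neighbourhood of $\eta_1/\beta(\eta_1)$, we find that $\log\mu_\alpha$ comes arbitrarily close to $\sigma_K(\eta_1)$.

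Thus the infimum of the $\mu_\alpha$ is not attained, and they take infinitely many values. This proves the algebraic independence. In particular, $F$ is not D-finite.

In the general case, consider the family
$$
S'(n)=S(n_1,\,n_1+n_2,\,\ldots,\,n_1+n_d).
$$
By periodicity it has a member with greatest common divisor $1$. So it is a linear family, and all its moduli involve $n_1$. D-finiteness is preserved when the indices of the coefficients are replaced by affine functions with nonnegative integer coefficients \cite{Lip}. If $F$ were D-finite, then so would be the corresponding series of $S'$, contrary to the case just treated. This completes the proof of Theorem \ref{main}. \qed

The same closure property, applied to the family $\{n_1+1,\,n_1+2,\,n_1+n_2+1\}$, gives the following contrast with the formulas of Anderson and of Ford, Mai and Sze.

\begin{cor}
There is no D-finite series $\sum f(s,t,u)x^sy^tz^u$ such that $f(s,t,u)=c(s,t,u)$ for all positive integers with $\gcd(s,t,u)=1$. The same holds for $sc(s,t,u)$.
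\end{cor}

\end{document}
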